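\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cH}{\mathscr H}
\newcommand{\cL}{\mathscr L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Family Bergman kernels and the quantum Hall effect]
{Family Bergman kernels and the fractional quantum Hall effect}
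\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact Riemann surface with a real analytic magnetic field, we prove that the curvature of the Laughlin, Halperin, Moore--Read and Read--Rezayi bundles over the Jacobian is constant and scalar, up to an error exponentially small in the number of particles. For Laughlin states this was conjectured by Klevtsov and Zvonkine, and for these states we also get asymptotic projective flatness when the curve varies. The main tool is a Gaussian estimate for a family of Bergman projections in the direction of the base.
\end{abstract}

\maketitle

\begin{center}
{\Large Noyaux de Bergman en famille\\ et effet Hall quantique fractionnaire}
\end{center}
\vskip 3mm
{\bf R\'esum\'e}. Pour un champ magn\'etique analytique r\'eel, nous montrons que la courbure des fibr\'es de Laughlin, Halperin, Moore--Read et Read--Rezayi sur la jacobienne est constante et scalaire, \`a une erreur exponentiellement petite pr\`es.
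\vskip 5mm

Let $X$ be a compact connected Riemann surface of genus $g\geq 1$. Let $(L,h^L)$, $(E,h^E)$ be holomorphic line bundles on $X$ with real analytic Hermitian metrics. We write $dd^c=\frac{\ii}{2\pi}\partial\ov\partial$. We assume that $c_1(L,h^L)$ is positive, and for $p\in\bN$ we set
\begin{equation}\label{e:om}
\omega=c_1(L,h^L)/\deg L,\qquad q=p\deg L .
\end{equation}
Let $\cH$ be the space of $L^2$ sections of $(L^p\otimes E)^{\boxtimes N}$ on $X^N$, for the volume form $dv=\omega(z_1)\cdots\omega(z_N)$. Any other real analytic area form can be absorbed in $h^E$.

Let $\alpha_1,\dots,\alpha_g$ be a basis of holomorphic $1$-forms with $\frac{\ii}{2\pi}\int_X\alpha_l\wedge\ov\alpha_{l'}=\delta_{ll'}$. Let $A=\int_{x_0}\alpha:X\to J=\bC^g/\Lambda$ be the Abel map. We also write $A$ for its local lifts to $\bC^g$. Hermitian products are linear in the first variable. For $\xi\in\bC^g$, set
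\begin{equation}\label{e:dbar}
\ov\partial_\xi=\ov\partial+\sum_{j=1}^N\sum_{l=1}^g\xi_l\,\ov\alpha_l(z_j)\wedge,\qquad \Theta=dd^c|\xi|^2 .
\end{equation}
This twists $E$ by a flat line bundle, the Aharonov--Bohm flux. For $\lambda\in\Lambda$, the unitary multiplier $\exp(2\ii\sum_j\im\langle A(z_j),\lambda\rangle)$ maps $\Ker\ov\partial_\xi$ onto $\Ker\ov\partial_{\xi+\lambda}$. So the fluxes are parametrized by $J$, whose principal polarization is represented by $\Theta$.

Let $K$ be a symmetric positive definite $k\times k$ matrix with nonnegative integer entries. Let $D_1,\dots,D_k$ be effective divisors on $X$, possibly zero. We consider only those $p$ for which there are integers $N_a\geq 2g-1$ with
\begin{equation}\label{e:fill}
\deg(L^p\otimes E)=\sum_bK_{ab}N_b+K_{aa}(g-1)+\deg D_a,\qquad 1\leq a\leq k .
\end{equation}
We take $N=\sum_aN_a$, and we divide $\{1,\dots,N\}$ into $k$ layers of sizes $N_a$. Let $a(j)$ be the layer of $j$. Set
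\begin{equation}\label{e:div}
\cD=\sum_{i<j}K_{a(i)a(j)}\{z_i=z_j\}+\sum_j{\rm pr}_j^*D_{a(j)},\qquad \nu=\sum_{a,b}(K^{-1})_{ab}.
\end{equation}
Then $N=\nu q+\cO(1)$. Let $V_\xi\subset\Ker\ov\partial_\xi$ consist of the sections which vanish on the divisor $\cD$, and which are symmetric or antisymmetric in the layer $a$ according as $K_{aa}$ is even or odd. Let $V^+_\xi$, $V^-_\xi$ be the images of $V_\xi$ under symmetrization and antisymmetrization in all $N$ variables.

The elements of $V_\xi$ are the Halperin states \cite{Ha}, with quasiholes at the $D_a$. If $k=1$ and $K=m$, they are the Laughlin states \cite{La}, \cite{Kl}, and $\nu=1/m$. If $K_{ab}=n+2\delta_{ab}$, then $V^+_\xi$ for even $n$, and $V^-_\xi$ for odd $n$, consist of the Read--Rezayi states \cite{RR} in the form given in \cite{CGT}. The case $k=2$ is that of Moore and Read \cite{MR}.

Let $R^V$ be the curvature of the Chern connection of $V$ for the $L^2$ metric. This is the adiabatic curvature, and its normalized trace is the Hall conductance. For Laughlin states, Klevtsov and Zvonkine \cite{KZ1}, \cite{KZ2} deduced from the Grothendieck--Riemann--Roch theorem that, with our sign conventions,
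\begin{equation}\label{e:grr}
\ch(V)=m^g\exp(-\Theta/m)\quad\text{in }H^\bullet(J,\bR).
\end{equation}
See \cite{DK} for several layers and moving quasiholes.

Formula \eqref{e:grr} determines the Hall conductance only after averaging over $J$. For $m=1$, Avron, Seiler and Zograf \cite{ASZ} found, by means of the Quillen metric, that the curvature itself is exponentially close to its average; see also \cite{KMMW}. Klevtsov and Zvonkine conjectured in \cite[\S 7]{KZ1} that the same holds for every $m$. They also raised the question of projective flatness over the moduli space of curves, which goes back to Read \cite{Re}.

On a flat torus with constant field and no quasiholes, translation invariance gives exact results (cf.\ \cite{BK}). In general, Eum \cite{Eum} has recently shown that the $L^2$ metric of the Laughlin bundle on $J$ is asymptotic to a projectively flat metric, and that its curvature is asymptotically scalar. To our knowledge, the exponential rate has remained open for $m\geq2$. We also know of no earlier estimate of the curvature, for $g\geq 2$, when the curve varies or for the other states above. The results of \cite{HM} concern lattice models and assume a spectral gap.

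Here we prove the conjecture for real analytic metrics, and we extend it to all these states. Analyticity cannot be omitted, even for $m=1$; an example is given at the end. Below, $\cC^l$ norms of curvatures are taken with the Chern connection, and constants never depend on $p$.

\begin{thm}\label{t:main}
There exist $c>0$, $p_0\in\bN$ such that for $p\geq p_0$, the spaces $V_\xi$ form a holomorphic vector bundle on $J$, and for any $l\in\bN$,
\begin{equation}\label{e:main}
\Big|\frac{\ii}{2\pi}R^V+\nu\,\Theta\,\Id\Big|_{\cC^l(J)}\leq C_l\,e^{-cN}.
\end{equation}
The same statements hold for $V^+$ and $V^-$.
\end{thm}

Now let $\pi:W\to S$ be a proper holomorphic submersion whose fibers are connected curves of genus $g$. Let $L,E$ be line bundles on $W$ with real analytic metrics, $c_1(L,h^L)$ being positive along the fibers. Let $D$ be an effective divisor supported on disjoint holomorphic sections of $\pi$. The Laughlin states of the fibers, with $\xi=0$, form a bundle $V$ of rank $m^g$ on $S$.

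\begin{thm}\label{t:mod}
For any compact set $S'\subset S$, there exists $c>0$ such that for any $l\in\bN$ and $p$ large enough,
\begin{equation}\label{e:mod}
\big|R^V-m^{-g}\Tr[R^V]\Id\big|_{\cC^l(S')}\leq C_l\,e^{-cN}.
\end{equation}
More precisely, the local holomorphic frame \eqref{e:frame} of $V$, given by the theta functions of order $m$, is orthonormal up to a common factor and an error $\cO(e^{-cN})$ in $\cC^l$.
\end{thm}

In particular, along a fixed path in $S$, adiabatic transport of Laughlin states agrees with analytic continuation of the theta functions, up to a scalar and an exponentially small error.

Our method is related to the work of Ma and Zhang \cite{MZ} on family Bergman kernels. They use the superconnection of the local family index theorem \cite{Bi}, whose curvature contains no horizontal derivative, to reduce the curvature of a direct image to analysis on one fiber. In our case the Chern form of the twisted bundle $L^p$ on $X\times\bC^g$ is
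\begin{equation}\label{e:Om}
\Omega=q\,\omega+2\,dd^c\re\langle\xi,A\rangle .
\end{equation}
As in \cite{MZ}, we take for horizontal bundle the $\Omega$-orthogonal of $TX$. The horizontal part of $\Omega$, which is their leading coefficient, then acts on $\cH$ as a sum of $N$ one-particle multiplication operators. Its average for $dv$ is $-(N/q)\Theta$.

The dimension of our fiber $X^N$ tends to infinity, and we have no spectral gap at our disposal. So instead of spectral analysis, we use horizontal transport in imaginary time. This eliminates the base direction exactly, over distances of order $N$, and again leaves one-particle multiplication operators. These are controlled by the vanishing conditions.

To be precise, fix $\nu>0$ and $C_0\geq1/(2\nu)$, and suppose $|N-\nu q|\leq C_0$. Let $\cB_\xi$ be the space of all $\Psi\in\Ker\ov\partial_\xi$ such that, for each $I\subset\{1,\dots,N\}$,
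\begin{equation}\label{e:inc}
\Psi\ \text{vanishes to order}\ \geq\frac{|I|^2}{2\nu}-C_0|I|\ \text{ along }\ \{z_i=z_j\ \text{for}\ i,j\in I\}.
\end{equation}
No symmetry is required. Let $P_\xi$ be the orthogonal projection from $\cH$ onto $\cB_\xi$. We say that metrics $h^L,h^E$ vary in a \emph{bounded set} if $\omega$ is bounded below and, in a finite atlas, their local weights have uniformly bounded holomorphic extensions to a fixed complex neighborhood.

\begin{thm}\label{t:dens}
There exists $C>0$ such that for any $\xi\in\bC^g$, any $\Psi\in\cB_\xi$ of norm one, and any $u\in\cC^3(X)$,
\begin{equation}\label{e:dens}
\Big|\int_{X^N}\sum_ju(z_j)\,|\Psi|^2dv-N\int_Xu\,\omega\Big|\leq C\,|u|_{\cC^3}.
\end{equation}
\end{thm}

\begin{thm}\label{t:off}
There exist $C,\varepsilon_0>0$ such that for $|\xi-\eta|\leq\varepsilon_0N$,
\begin{equation}\label{e:off}
\|P_\xi P_\eta\|\leq\exp\Big(-\Big(\frac\nu2-\frac CN\Big)|\xi-\eta|^2\Big).
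\end{equation}
\end{thm}

In both theorems the constants are uniform when the metrics vary in a bounded set, and when $X$ runs over the fibers above a compact subset of $S$.

Conditions like \eqref{e:inc} appear in the ``patterns of zeros'' of Wen and Wang \cite{WW} and in the generalized Pauli principle of Bernevig and Haldane \cite{BH}. For the Laughlin function in the plane, estimates related to \eqref{e:dens} are proved in \cite{LS}, \cite{LRY} by Coulomb gas methods. The holomorphic discs used below are those of the Hele-Shaw flow, studied by Ross and Witt Nystr\"om \cite{RWN}. Hamiltonian flows in imaginary time come from Semmes \cite{Se} and Donaldson \cite{Do}, and our use of a complex deformation to obtain decay is in the spirit of McBryan and Spencer \cite{MS}.

We will use the following local expression. Let $\varphi$ be a local potential of $\omega$ and $\varphi_E$ a local weight of $h^E$, and set $\Phi=q\varphi+\varphi_E$. In the corresponding frames, any $\Psi\in\Ker\ov\partial_\xi$ has the form
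\begin{equation}\label{e:loc}
\Psi=\psi\prod_je^{\langle A(z_j),\xi\rangle-\langle\xi,A(z_j)\rangle},\qquad |\Psi|^2=|\psi|^2\prod_je^{-\Phi(z_j)},
\end{equation}
with $\psi$ holomorphic.

\begin{proof}[Proof of Theorem \ref{t:dens}]
\emph{Step 1: a local circle action.} Fix $x\in X$. Let $z$ be a coordinate centered at $x$, obtained by translating a chart of a finite atlas. After subtracting the real part of a quadratic polynomial, we have $\varphi=\varphi_0|z|^2+\cO(|z|^3)$ with $\varphi_0>0$.

Let $\mathscr A$ be the Banach algebra of functions $\sum_{n\in\bZ}a_n\lambda^n$ on the unit circle, with norm $\sum2^{|n|}|a_n|$. Let $F=\lambda+\sum_{n\geq2}a_n\lambda^n$ be close to $\lambda$ in $\mathscr A$, and let $r\in\bR$ be small. Since $\varphi$ is analytic, the element $r^{-2}(z\partial_z\varphi)(rF)$ of $\mathscr A$ depends smoothly on $(x,r,F)$, and it equals $\varphi_0|F|^2$ for $r=0$. Its part with negative powers of $\lambda$ vanishes at $(r,F)=(0,\lambda)$. The differential of this part in $F$ is there
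\[
(a_n)_{n\geq2}\longmapsto\varphi_0\sum_{n\geq2}\ov a_n\lambda^{1-n},
\]
which is an isomorphism of real Banach spaces. By the implicit function theorem, there are functions $f_r=r\lambda(1+\cO(r))$ and $\gamma_r=r^2(\varphi_0+\cO(r))$, holomorphic in $|\lambda|<2$ and smooth in $(x,r)$, such that
\begin{equation}\label{e:RH}
\gamma_r=(z\partial_z\varphi)\circ f_r\quad\text{on }|\lambda|=1 .
\end{equation}

The formula $z=f_r(e^{\ii\theta})$ is a change of polar coordinates, smooth up to $r=0$. In these coordinates $\partial\varphi=\gamma\,d\log f$. Therefore
\[
\omega=\frac{d\partial\varphi}{2\pi\ii}
=\frac1{2\pi}\Big(\partial_r\gamma\cdot\frac{\lambda\partial_\lambda f}{f}-\lambda\partial_\lambda\gamma\cdot\frac{\partial_rf}{f}\Big)dr\wedge d\theta .
\]
The expression in parentheses is holomorphic in the disc and real on the circle, so it equals its value at $\lambda=0$. Thus $\mu=\gamma_r(0)$ is real, and
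\begin{equation}\label{e:act}
\omega=\frac1{2\pi}\,d\mu\wedge d\theta .
\end{equation}
We regard $\mu$ as a function near $x$, and set $\mu=+\infty$ elsewhere. Then $\mu/|z|^2$ is a positive smooth function of $(x,|z|,\arg z)$.

For $y=f_r(e^{\ii\theta})$ and $|\lambda|\leq1$, put $\lambda\cdot y=f_r(\lambda e^{\ii\theta})$. By \eqref{e:act}, the unit circle acts preserving $\mu$ and $\omega$. Let $\cR$ be the real vector field obtained by differentiating $\lambda\cdot y$ at $\lambda=1$ along the real axis. It is uniformly Lipschitz, and $|\cR\mu|\leq C\mu$.

For a function $u$, let $\cN u(y)$ be the radial derivative at $\lambda=1$ of the harmonic extension of $u(\lambda\cdot y)|_{|\lambda|=1}$. The function $Q=\gamma\lambda\partial_\lambda f/f$ is holomorphic in the disc, with $Q(0)=\mu$. By \eqref{e:RH},
\[
\cR\varphi=2\re Q,\qquad\partial_\theta\varphi=2\re\big(\ii(Q-\mu)\big).
\]
The second identity gives $\cN\varphi=2\re(Q-\mu)$. Since $\cR\varphi_E$ and $\cN\varphi_E$ are bounded,
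\begin{equation}\label{e:RN}
\cR\Phi-\cN\Phi=2q\mu+\cO(1)=2N\mu/\nu+\cO(1).
\end{equation}

\emph{Step 2: a one-sided estimate.} Put $\rho=|\Psi|^2$. Let $\varrho$ be the one-particle density, defined by $\int_Xu\varrho\,\omega=\int\sum_ju(z_j)\rho\,dv$. For small $\kappa>0$, let
\[
Z_I=\{z\in X^N:\ \mu(z_j)<\kappa\ \text{if and only if}\ j\in I\}.
\]
Fix $z\in Z_I$, and let $\lambda$ act on the variables $z_j$, $j\in I$. Let $h(\lambda)$ be holomorphic in the disc, with $\re h=\sum_{j\in I}\Phi(\lambda\cdot z_j)+\sum_{j\notin I}\Phi(z_j)$ on the circle. Set $\Gamma(\lambda)=\psi(\lambda\cdot z)e^{-h(\lambda)/2}$. On the circle, \eqref{e:loc} gives
\[
|\Gamma|^2=\rho,\qquad\frac{\partial|\Gamma|^2}{\partial|\lambda|}=\sum_{j\in I}\Big(\cR_j\rho+(\cR\Phi-\cN\Phi)(z_j)\,\rho\Big),
\]
where the right sides are evaluated at $\lambda\cdot z$, and $\cR_j$ acts on $z_j$.

If a holomorphic function $\Gamma$ vanishes at $0$ to order at least $n$, its Taylor series shows that $\int\partial_{|\lambda|}|\Gamma|^2d\theta\geq2n\int|\Gamma|^2d\theta$ on the unit circle. Since $0\cdot z_j=x$ for $j\in I$, this applies with the order \eqref{e:inc}. Both $Z_I$ and $dv$ are invariant under the circle. So \eqref{e:RN} gives
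\[
\int_{Z_I}\sum_{j\in I}\Big(\cR_j\rho+\Big(\frac{2N}\nu\mu(z_j)+C\Big)\rho\Big)dv
\geq\frac{|I|^2}\nu\int_{Z_I}\rho\,dv .
\]
We use $|I|^2\geq2N\kappa|I|-N^2\kappa^2$ and sum over $I$. By \eqref{e:act}, $\int_X(\kappa-\mu)_+\omega=\kappa^2/2$. We obtain
\begin{equation}\label{e:one}
\frac{2N}\nu\int_X(\kappa-\mu)_+(\varrho-N)\,\omega\leq\int_{\{\mu<\kappa\}}(\cR\varrho+C\varrho)\,\omega .
\end{equation}

Let $\chi\in\cC^\infty(\bR)$ vanish on $[2,\infty)$, with $\chi''$ a probability density supported in $[1,2]$. For $0<\ell\leq\ell_0$, with $\ell_0$ small and fixed, set
\[
\chi_{x,\ell}=\ell^2\chi(\mu/\ell^2),\qquad\ov\varrho(\kappa)=\frac1{N\kappa}\int_{\{\mu<\kappa\}}\varrho\,\omega .
\]
We take $\kappa=t\ell^2$ in \eqref{e:one}, integrate against $\chi''(t)dt$, and integrate by parts on $X$. The vector field $\chi'(\mu/\ell^2)\cR$ has bounded divergence and is supported in $\{\mu\leq2\ell^2\}$. Hence
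\begin{equation}\label{e:two}
\int_X\chi_{x,\ell}\,(\varrho-N)\,\omega\leq C\ell^2\,\ov\varrho(2\ell^2).
\end{equation}
Now $\chi_{x,\ell}\geq\ell^2/2$ on $\{\mu<\ell^2/2\}$, and $\int_X\chi_{x,\ell}\,\omega\leq2\ell^4$. So \eqref{e:two} implies
\[
\ov\varrho(\ell^2/2)\leq8+\frac{4C}{N\ell^2}\,\ov\varrho(2\ell^2).
\]
Let $C_1=8C$. Starting from the trivial bound $\ov\varrho(\kappa)\leq1/\kappa$ for $\kappa$ comparable to $\ell_0^2$, we see by iteration that $\ov\varrho(2\ell^2)$ stays bounded as long as $N\ell^2\geq C_1$. Therefore
\begin{equation}\label{e:three}
\int_X\chi_{x,\ell}\,(\varrho-N)\,\omega\leq C\ell^2\qquad\text{for }C_1/N\leq\ell^2\leq\ell_0^2 .
\end{equation}

\emph{Step 3: decomposition of $u$.} Set $\sigma(u)=\int_Xu(\varrho-N)\omega$. Let $\|\sigma\|$ be its norm as a linear form on $\cC^3(X,\bR)$. We have $\sigma(1)=0$ and $|\sigma(u)|\leq2N|u|_{\cC^0}$, so we may assume $N\geq C_1$. With $c_0=\int_0^\infty\chi$, define
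\[
T_\ell u(y)=\frac1{c_0\ell^4}\int_Xu(x)\,\chi_{x,\ell}(y)\,\omega(x),
\]
where the charts used for $x$ are combined by a partition of unity. In a chart, the substitution $x=y-\ell w$ gives
\[
T_\ell u(y)=\int_\bC u(y-\ell w)\,a(y-\ell w,\ell,w)\,dw .
\]
By Step 1, $a$ has bounded support in $w$, and all its derivatives in the first two variables are bounded. Moreover $\int_\bC a(y,0,w)dw=1$. Hence for each $n$,
\begin{equation}\label{e:T}
|T_\ell u|_{\cC^n}\leq C|u|_{\cC^n},\qquad|(1-T_\ell)u|_{\cC^n}\leq C\ell\,|u|_{\cC^{n+1}}.
\end{equation}
If $|u|\leq1$, then $\sigma(T_\ell(1\pm u))\leq C\ell^{-2}$ by \eqref{e:three}. Also $|\sigma(T_\ell1)|=|\sigma(T_\ell1-1)|\leq C\ell\|\sigma\|$ by \eqref{e:T}. Thus, for $\ell$ as in \eqref{e:three},
\begin{equation}\label{e:four}
|\sigma(T_\ell u)|\leq C\big(\ell^{-2}+\ell\|\sigma\|\big)|u|_{\cC^0}.
\end{equation}

Let $|u_0|_{\cC^3}\leq1$ and $0<\varepsilon<\ell_0$. Put $u_j=(1-T_{\varepsilon^j})^3u_{j-1}$ for $j\geq1$. By \eqref{e:T}, there is $C_2$, independent of $\varepsilon$, such that
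\[
|u_j|_{\cC^3}\leq C_2^j,\qquad|u_j|_{\cC^0}\leq(C_2\varepsilon^3)^j .
\]
Also $u_{j-1}-u_j=T_{\varepsilon^j}u_j'$ with $|u'_j|_{\cC^0}\leq C|u_{j-1}|_{\cC^0}$. Let $j_0\geq0$ be the largest integer with $N\varepsilon^{2j_0}\geq C_1$. If $C_2\varepsilon\leq1/2$, then \eqref{e:four} yields
\begin{align*}
|\sigma(u_0)|&\leq C\sum_{j=1}^{j_0}\big(\varepsilon^{-2j}+\varepsilon^j\|\sigma\|\big)(C_2\varepsilon^3)^{j-1}+2N(C_2\varepsilon^3)^{j_0}\\
&\leq C'\varepsilon^{-2}+C'\varepsilon\|\sigma\|,
\end{align*}
with $C'$ independent of $\varepsilon$. We fix $\varepsilon$ so that $C'\varepsilon\leq1/2$ as well. Then $\|\sigma\|\leq2C'\varepsilon^{-2}$, which is \eqref{e:dens}.
\end{proof}

Next we recall the Green function $G$ of $\omega$. It is symmetric on $X\times X$, and if $\Delta$ is the diagonal,
\begin{equation}\label{e:G}
\begin{gathered}
dd^cG=[\Delta]-\omega(x)-\omega(y)+2\,dd^c\re\langle A(x),A(y)\rangle,\\
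\int_XG(x,y)\,\omega(y)=0 .
\end{gathered}
\end{equation}
It exists by the $dd^c$-lemma and the K\"unneth decomposition of the class of $\Delta$. Locally, for a suitable holomorphic equation $e$ of $\Delta$,
\begin{equation}\label{e:Gloc}
G(x,y)=\log|e(x,y)|^2-\varphi(x)-\varphi(y)+2\re\langle A(x),A(y)\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:off}]
\emph{Step 1: horizontal transport.} Put $U=(\xi-\eta)/(2\ii)$ and $B=(\eta-\xi)/q$. Then $B$ is small if $\varepsilon_0$ is small. The horizontal lift of $U$ for \eqref{e:Om} is $U+Y$, where $Y$ is the real analytic vector field on $X$ given by
\begin{equation}\label{e:Y}
q\,i_Y\omega=-\frac{\ii}{2\pi}\sum_l(U_l\ov\alpha_l-\ov U_l\alpha_l).
\end{equation}
The right side is harmonic. So both $Y$ and $J^{TX}Y$ preserve $\omega$, where $J^{TX}$ is the complex structure. Also
\begin{equation}\label{e:aY}
\int_X\alpha_l(Y)\,\omega=\int_X\alpha_l\wedge i_Y\omega=-U_l/q .
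\end{equation}

We embed $X$ as the diagonal of $X\times\ov X$. Then $Y$, $\omega$, $\varphi$, $\varphi_E$ extend holomorphically to a fixed neighborhood $X_\bC$ of the diagonal, and we write $\varphi(x,y)$ for the extension of $\varphi$. For $t\in\bC$, $|t|<2$, the holomorphic flow of $Y$ sends $(x,x)$ to $(\phi_t(x),\phi_{\ov t}(x))$, and it pulls the extension of $\omega$ back to $\omega$. Here $\phi_t$ is a diffeomorphism of $X$, $\cC^1$-close to the identity and holomorphic in $t$. Note that in times $t=\pm\ii$, the vector $U$ carries $(\xi+\eta)/2$ to $\xi$ and to $\eta$. Set
\begin{equation}\label{e:pm}
\begin{gathered}
x^\pm=\phi_{\pm\ii}(x),\qquad b(x)=A(x^+)-A(x^-),\\
\delta(x)=\varphi(x^+)+\varphi(x^-)-2\re\varphi(x^+,x^-),\qquad\ov\delta=\int_X\delta\,\omega,\\
v^\pm(x)=\int_XG(x,y^\pm)\,\omega(y),\qquad I^\pm=\frac12\int_Xv^\pm dd^cv^\pm .
\end{gathered}
\end{equation}
The functions $b$ and $\delta$ do not depend on the local choices; $\delta$ is Calabi's diastasis between $x^+$ and $x^-$. By \eqref{e:G},
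\begin{equation}\label{e:v}
\omega+dd^cv^\pm=(\phi_{\pm\ii})_*\omega,\quad\int_Xv^\pm\omega=0,\quad2I^\pm=\int_Xv^\pm(x^\pm)\,\omega(x).
\end{equation}

The density of $(\phi_{\pm\ii})_*\omega$ with respect to $\omega$ is real analytic in $(x,B)$. Its term of degree one in $B$ vanishes, because $J^{TX}Y$ preserves $\omega$. So this density is $1+\cO(|B|^2)$ on a fixed complex neighborhood. Integrating its power series, we find a local potential of $dd^cv^\pm$ which is $\cO(|B|^2)$ there. It differs from $v^\pm$ by a harmonic function, which is also $\cO(|B|^2)$. Consequently
\begin{equation}\label{e:small}
v^\pm=\cO(|B|^2)\quad\text{on a fixed complex neighborhood of }X .
\end{equation}

\emph{Step 2: two identities.} We claim that
\begin{gather}
\delta(x)-2\re\langle b(x),B\rangle=-v^+(x^+)-v^-(x^-)-\ov\delta,\label{e:id1}\\
\ov\delta+I^++I^-=|B|^2.\label{e:id2}
\end{gather}
For real $t$, the map $\phi_t$ preserves $\omega$, so \eqref{e:aY} gives $\int_X(A\circ\phi_t-A)\,\omega=-tU/q$. This persists for complex $t$. Taking $t=\pm\ii$, we get
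\begin{equation}\label{e:b}
\int_Xb\,\omega=B .
\end{equation}

For $x\neq y$, the function $G(\phi_t(x),\phi_t(y))$ of the real variable $t$ has a holomorphic extension $G_t(x,y)$ to $|t|<2$, and $G_t-G$ is bounded uniformly in $t,x,y$. This follows from \eqref{e:Gloc}, since in a chart the quotient $(\phi_t(x)-\phi_t(y))/(x-y)$ is close to $1$. The integral $\int_XG_t(x,y)\omega(y)$ is thus holomorphic in $t$. It vanishes for real $t$, hence also for $t=\ii$. On the other hand, \eqref{e:Gloc} gives
\begin{align*}
\re G_{\ii}(x,y)={}&\log|e(x^+,y^+)\,e(x^-,y^-)|-\re\varphi(x^+,x^-)-\re\varphi(y^+,y^-)\\
&+\re\big(\langle A(x^+),A(y^-)\rangle+\langle A(y^+),A(x^-)\rangle\big),
\end{align*}
that is,
\[
2\re G_{\ii}(x,y)=G(x^+,y^+)+G(x^-,y^-)+\delta(x)+\delta(y)-2\re\langle b(x),b(y)\rangle .
\]
Integrating in $y$ and using \eqref{e:b}, we get \eqref{e:id1}. Integrating \eqref{e:id1} in $x$ and using \eqref{e:v}, \eqref{e:b}, we get \eqref{e:id2}.

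\emph{Step 3: deformation of the fiber.} Let $\Psi_+\in\cB_\xi$, $\Psi_-\in\cB_\eta$ have norm one, and let $\psi_\pm$ be as in \eqref{e:loc}. The form $\langle\Psi_+(z),\Psi_-(z)\rangle dv$ is the restriction to $X^N$ of
\[
\psi_+(z)\ov{\psi_-(z')}\prod_j e^{\langle A(z_j),\xi-\eta\rangle-\langle\xi-\eta,A(z'_j)\rangle-\Phi(z_j,z'_j)}\,\omega(z_j,z'_j).
\]
This expression is independent of the local choices. It is a holomorphic form of top degree on $X_\bC^N$, so it is closed. By Stokes' formula, we may move each factor $X$ by the flow of $Y$ from $t=0$ to $t=\ii$ without changing its integral. The diastasis of $\varphi_E$ between $x^+$ and $x^-$ is $\cO(|B|^2)$. Therefore
\begin{multline*}
|\langle\Psi_+,\Psi_-\rangle|\leq e^{CN|B|^2}\int_{X^N}|\Psi_+(z^+)|\,|\Psi_-(z^-)|\\
\times\exp\Big(\frac q2\sum_j\big(\delta(z_j)-2\re\langle b(z_j),B\rangle\big)\Big)dv(z).
\end{multline*}
We insert \eqref{e:id1}, apply the Cauchy--Schwarz inequality, and take $z^\pm$ as new variables. By \eqref{e:v} and \eqref{e:small}, the Jacobians are at most $e^{CN|B|^2}$. We obtain
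\begin{equation}\label{e:CS}
\begin{gathered}
|\langle\Psi_+,\Psi_-\rangle|^2\leq e^{CN|B|^2-qN\ov\delta}\,Z_+(1)Z_-(1),\\
Z_\pm(t)=\int_{X^N}|\Psi_\pm|^2e^{-tq\sum_jv^\pm(z_j)}dv .
\end{gathered}
\end{equation}

For $0\leq t\leq1$, let $\omega_t=\omega+t\,dd^cv^\pm$. By \eqref{e:small}, the metrics $h^Le^{-t(\deg L)v^\pm}$ and $h^E\omega/\omega_t$ vary in a bounded set. The condition \eqref{e:inc} does not involve the metrics, so Theorem \ref{t:dens} applies to them. It gives
\[
\frac d{dt}\log Z_\pm(t)=-qN\int_Xv^\pm\omega_t+\cO(q|v^\pm|_{\cC^3})=-2t\,qNI^\pm+\cO(N|B|^2).
\]
Thus $\log Z_\pm(1)=-qNI^\pm+\cO(N|B|^2)$. By \eqref{e:id2} and \eqref{e:CS},
\[
|\langle\Psi_+,\Psi_-\rangle|^2\leq\exp\big(-qN|B|^2+CN|B|^2\big).
\]
Since $|B|=|\xi-\eta|/q$ and $N/q=\nu+\cO(1/N)$, this proves \eqref{e:off}.
\end{proof}

The estimate \eqref{e:off} is only an upper bound, but for periodic families it forces an asymptotic equality.

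\begin{lem}\label{l:PW}
Fix a lattice $\Lambda'\subset\bC^g$. Let $\xi\mapsto\Psi_\xi$ be a holomorphic map from $\bC^g$ to $\cH$ with $\Psi_\xi\in\cB_\xi$. Assume that $F(\xi)=e^{-\nu|\xi|^2}\|\Psi_\xi\|^2$ is $\Lambda'$-periodic, with mean value $\ov F$. Then for $N\geq N_0$,
\begin{equation}\label{e:PW}
|F-\ov F|_{\cC^l}\leq C_l\,e^{-cN}\,\ov F,
\end{equation}
where $N_0$, $C_l$ and $c>0$ do not depend on the map.
\end{lem}

\begin{proof}
The function $\widetilde F(\xi,\eta)=e^{-\nu\langle\xi,\eta\rangle}\langle\Psi_\xi,\Psi_\eta\rangle$ is the holomorphic extension of $F$ to the complexification $\bC^g\times\ov{\bC^g}$ of $\bR^{2g}$, and it is periodic. The imaginary part of the point $(\xi,\eta)$ has norm $|\xi-\eta|/2$. By \eqref{e:off},
\[
|\widetilde F(\xi,\eta)|\leq e^{C|\xi-\eta|^2/N}\max F\qquad\text{for }|\xi-\eta|\leq\varepsilon_0N .
\]
We shift the torus of integration in the Fourier coefficient $\widehat F(\zeta)$ of $e^{\ii\,\zeta\cdot\xi}$. For any $\varepsilon\leq\varepsilon_0$, this gives
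\[
|\widehat F(\zeta)|\leq\exp\big(-\varepsilon N|\zeta|/2+C\varepsilon^2N\big)\max F .
\]
The nonzero frequencies are bounded away from $0$. So for a small fixed $\varepsilon$ and all $\zeta\neq0$, the right side is at most $e^{-\varepsilon N|\zeta|/4}\max F$. Summing over $\zeta\ne0$ gives \eqref{e:PW} with $\max F$ on the right. The case $l=0$ then shows that $\max F\leq2\ov F$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first describe $V_\xi$ by theta functions; for Laughlin states compare \cite{Kl}, \cite{KZ2}. Let
\[
w=(w_1,\dots,w_k):X^N\to J^k,\qquad w_a=\sum_{a(j)=a}A(z_j).
\]
The form $dd^c|A|^2$ has mass $g$ on $X$. So by \eqref{e:fill}, there are functions $u_a$ on $X$ with $\int_Xu_a\omega=0$ and
\begin{equation}\label{e:u}
dd^cu_a=[D_a]+K_{aa}\,dd^c|A|^2+\Big(\sum_bK_{ab}N_b-K_{aa}\Big)\omega-c_1(L^p\otimes E),
\end{equation}
the last term being the Chern form. They do not depend on $p$. Set
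\begin{equation}\label{e:rho}
\rho_K=\exp\Big(\sum_{i<j}K_{a(i)a(j)}G(z_i,z_j)+\sum_ju_{a(j)}(z_j)\Big).
\end{equation}
This is the squared norm of the canonical section $1_\cD$ for a smooth metric on $\cO(\cD)$. By \eqref{e:G} and \eqref{e:u}, the induced metric on $(L^p\otimes E)^{\boxtimes N}(-\cD)$ has Chern form $dd^c\langle Kw,w\rangle$.

The permutations within the layers act on this line bundle, with the signs prescribed in the definition of $V_\xi$. Stabilizers act trivially on the fibers, so the bundle descends to $\prod_aS^{N_a}X$. Since $N_a\geq2g-1$, this variety is a bundle over $J^k$ whose fibers are products of projective spaces. The Chern class of our line bundle vanishes on these fibers. Hence the line bundle is isometric to $w^*\cL$, where $\cL$ is a Hermitian line bundle on $J^k$ with Chern form $dd^c\langle Kw,w\rangle$.

By the Appell--Humbert theorem, the sections of $\cL$ are the functions $\vartheta$ on $(\bC^g)^k$ such that
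\begin{equation}\label{e:AH}
\vartheta(w+\lambda)=\epsilon(\lambda)\,e^{\langle Kw,\lambda\rangle+\langle K\lambda,\lambda\rangle/2}\,\vartheta(w),\qquad\lambda\in\Lambda^k,
\end{equation}
where $|\epsilon(\lambda)|=1$. Their pointwise norm is $|\vartheta|^2_\cL=|\vartheta|^2e^{-\langle Kw,w\rangle}$.

Let $t_\xi=K^{-1}(\xi,\dots,\xi)\in(\bC^g)^k$. Then
\[
\langle Kt_\xi,w\rangle=\sum_j\langle\xi,A(z_j)\rangle,\qquad\langle Kt_\xi,t_\eta\rangle=\nu\langle\xi,\eta\rangle .
\]
For $\vartheta\in H^0(J^k,\cL)$, the function $\vartheta(w+t_\xi)e^{-\langle Kt_\xi,w\rangle}$ again satisfies \eqref{e:AH}. So we can define
\begin{equation}\label{e:Psi}
\Psi_\xi=\vartheta(w+t_\xi)\,e^{-\langle Kt_\xi,w\rangle}\,1_\cD\in\cH .
\end{equation}
This is holomorphic in $\xi$ and belongs to $V_\xi$. Every element of $V_\xi$ has this form. Indeed, after division by $1_\cD$ it is holomorphic along the projective fibers, so it descends to $J^k$, and \eqref{e:Psi} can be solved for a holomorphic $\vartheta$.

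For $\lambda\in\Lambda'=(\det K)\Lambda$ we have $t_\lambda\in\Lambda^k$, and \eqref{e:AH} gives
\begin{equation}\label{e:per}
\Psi_{\xi+\lambda}=\epsilon(t_\lambda)\,e^{\nu\langle\xi,\lambda\rangle+\nu|\lambda|^2/2}\,e^{2\ii\sum_j\im\langle A(z_j),\lambda\rangle}\,\Psi_\xi .
\end{equation}
Hence $e^{-\nu|\xi|^2}\|\Psi_\xi\|^2$ is $\Lambda'$-periodic.

Suppose that $I$ contains $n_a$ indices of the layer $a$. By the Cauchy--Schwarz inequality, $|I|^2\leq\nu\sum_{a,b}K_{ab}n_an_b$. So the multiplicity of $\cD$ along the diagonal of $I$ is at least
\[
\frac12\sum_{a,b}K_{ab}n_an_b-\frac12\sum_aK_{aa}n_a\geq\frac{|I|^2}{2\nu}-C_0|I|,
\]
for a suitable $C_0$. Thus $V_\xi\subset\cB_\xi$, and Lemma \ref{l:PW} applies to the maps \eqref{e:Psi}. It also applies to their symmetrizations and antisymmetrizations, because $\cB_\xi$ is stable under all permutations and the multiplier in \eqref{e:per} is symmetric.

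In each of the three cases, these maps form a finite dimensional vector space, on which $\ov F$ is a positive definite Hermitian form. Choose an orthonormal basis. By \eqref{e:PW} and polarization, the Gram matrix of its values at $\xi$ satisfies
\[
H(\xi)=e^{\nu|\xi|^2}\big(\Id+\cO(e^{-cN})\big),
\]
with the error estimated in $\cC^l$. For large $p$ these values are therefore linearly independent at every $\xi$, and form a holomorphic frame. The curvature in this frame is $\ov\partial(H^{-1}\partial H)$, which gives \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mod}]
Here $k=1$ and $K=m$. On each fiber, the function $F$ attached to \eqref{e:Psi} is
\[
F(\xi)=\int_{X^N}|\vartheta|_\cL^2(w+\xi/m)\,\rho_K\,dv .
\]
Its mean value is $Z\int_J|\vartheta|^2_\cL$, where $Z=\int\rho_Kdv$ and $J$ has volume one. By \eqref{e:PW} at $\xi=0$, locally uniformly on $S$,
\begin{equation}\label{e:iso}
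\|\Psi_0\|^2=\big(1+\cO(e^{-cN})\big)\,Z\int_J|\vartheta|_\cL^2 .
\end{equation}

It remains to choose a holomorphic frame and to estimate derivatives on $S$. We may assume that $S$ is a small ball, with a period matrix $\tau(s)$. Write $p=mp'+r$ with $0\leq r<m$. By \eqref{e:fill}, the fiberwise degree of $L^r\otimes E(-D)$ is divisible by $m$, so this bundle has an $m$-th root $M$ on $W$. Then $M_p=L^{p'}\otimes M$ has degree $N+g-1$. Let $s_1,\dots,s_N$ be a holomorphic frame of $\pi_*M_p$.

Let $\theta$ be Riemann's theta function. We identify the classes of degree $g-1$ with $\bC^g/(\bZ^g+\tau\bZ^g)$ in such a way that $\theta$ vanishes on the effective classes. Let $\mathbf u(s,z)$ be the class of $M_p(-\sum_jz_j)$. By a classical result \cite[Chapter II]{Fay}, the divisor of $\det(s_i(z_j))$ is the sum of the diagonals $\{z_i=z_j\}$, $i<j$, and of the divisor of $\theta(\mathbf u)$. For $\beta\in(\frac1m\bZ/\bZ)^g$, set
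\begin{equation}\label{e:frame}
\begin{gathered}
\theta_\beta(u)=\sum_{n\in\bZ^g+\beta}e^{\pi\ii\,m(n\cdot\tau n+2n\cdot u)},\\
\Psi^\beta=\frac{\theta_\beta(\mathbf u)}{\theta(\mathbf u)^m}\,\det(s_i(z_j))^m\prod_j1_D(z_j).
\end{gathered}
\end{equation}
The $\Psi^\beta$ form a holomorphic frame of $V$. The $\theta_\beta$ are orthogonal and of equal norm for the metric with translation invariant curvature, and we scale this metric so that they are orthonormal. Then the Gram matrix of the $\Psi^\beta$ is a positive function times
\[
H_{\beta\beta'}=Z^{-1}\int_{X^N}\langle\theta_\beta,\theta_{\beta'}\rangle(\mathbf u)\,\rho_K\,dv .
\]
By \eqref{e:iso}, $H=\Id+\cO(e^{-cN})$ in $\cC^0$.

Choose a smooth trivialization of $W$ in which the components of $D$ are constant sections. Let $z_s$ be a local holomorphic coordinate on the fibers, smooth in $s$. Up to a smooth function, $G$ equals $\log|z_s(x)-z_s(y)|^2$. The derivatives of this term in $s$ are polynomials in the bounded quotients
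\[
\frac{\partial_s^nz_s(x)-\partial_s^nz_s(y)}{z_s(x)-z_s(y)}
\]
and their conjugates. The same applies to the logarithmic terms of $u_1$. Hence all derivatives in $s$ of $\log(\rho_Kdv)$, of positive order, are $\cO(N^2)$ uniformly on $X^N$. Those of $\mathbf u$ are $\cO(N)$.

It follows that $|H|_{\cC^l}\leq C_lN^{2l}$ on a smaller ball. By the interpolation inequality $|f|^2_{\cC^l}\leq C|f|_{\cC^0}|f|_{\cC^{2l}}$, we get $|H-\Id|_{\cC^l}\leq C_le^{-cN/3}$. The trace-free part of $R^V$ is that of $\ov\partial(H^{-1}\partial H)$, and \eqref{e:mod} follows.
\end{proof}

{\it Remark}. The rate in \eqref{e:main} cannot be improved in general, and it fails for smooth metrics. Take $m=1$, $D_1=0$, $X=\bC/(\bZ+\ii\bZ)$, and $L$ of degree one with constant curvature. Let $E$ be trivial, with metric
\[
h(y)=1-\sum_{n\geq1}a_n\cos2\pi ny,\qquad y=\im z,\quad a_n\geq0,\quad\sum a_n<1 .
\]
The theta functions of order $N$ remain orthogonal for this metric. Up to a common factor independent of $h$, their squared norms are $h_N((j+t)/N)$, $0\leq j<N$. Here $t\in\bR/\bZ$ is an affine coordinate on $J$, and $\widehat h_N(n)=e^{-\pi n^2/2N}\widehat h(n)$. So the form on the left of \eqref{e:main} is $-dd^c\sum_j\log h_N((j+t)/N)$.

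The first Fourier coefficient of this sum is $N\,\widehat{\log h_N}(N)$. In the expansion of $\log h_N$ in powers of $1-h_N$, all contributions to this coefficient have the same sign. Hence for $N=nn'$, its modulus is at least $(a_ne^{-\pi n^2/2N}/2)^{n'}$. If $a_1>0$, the choice $n=1$ gives the lower bound $e^{-CN}$. If $a_n=\varepsilon e^{-\sqrt n}$, then $h$ is smooth, and the choice $n=n'$ gives the lower bound $e^{-CN^{3/4}}$ when $N$ is a square.

\medskip

{\it Remark}. For $k\geq2$ we treat only the variation of the flux. The braiding of non-abelian quasiholes is not addressed. In Theorem \ref{t:mod} we do not compute $\Tr[R^V]$, which contains the Hall viscosity and the central charge.

\begin{thebibliography}{99}

\bibitem{ASZ} J.~E. Avron, R. Seiler and P.~G. Zograf, \emph{Adiabatic quantum transport: quantization and fluctuations}, Phys. Rev. Lett. \textbf{73} (1994), 3255--3257.

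\bibitem{BH} B.~A. Bernevig and F.~D.~M. Haldane, \emph{Model fractional quantum Hall states and Jack polynomials}, Phys. Rev. Lett. \textbf{100} (2008), 246802.

\bibitem{Bi} J.-M. Bismut, \emph{The Atiyah--Singer index theorem for families of Dirac operators: two heat equation proofs}, Invent. Math. \textbf{83} (1986), 91--151.

\bibitem{BK} I. Burban and S. Klevtsov, \emph{Algebraic geometry of the multilayer model of the fractional quantum Hall effect on a torus}, arXiv:2309.04866.

\bibitem{CGT} A. Cappelli, L.~S. Georgiev and I.~T. Todorov, \emph{Parafermion Hall states from coset projections of abelian conformal theories}, Nuclear Phys. B \textbf{599} (2001), 499--530.

\bibitem{Do} S.~K. Donaldson, \emph{Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser. 2 \textbf{196} (1999), 13--33.

\bibitem{DK} F. Dupont and S. Klevtsov, \emph{Chern classes of Laughlin bundles on the quasihole moduli space}, arXiv:2605.18089.

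\bibitem{Eum} K. Eum, \emph{Moore--Read construction and explicit monodromies of Laughlin states on Riemann surfaces}, arXiv:2608.19619.

\bibitem{Fay} J.~D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{Ha} B.~I. Halperin, \emph{Theory of the quantized Hall conductance}, Helv. Phys. Acta \textbf{56} (1983), 75--102.

\bibitem{HM} M.~B. Hastings and S. Michalakis, \emph{Quantization of Hall conductance for interacting electrons on a torus}, Comm. Math. Phys. \textbf{334} (2015), 433--471.

\bibitem{Kl} S. Klevtsov, \emph{Laughlin states on higher genus Riemann surfaces}, Comm. Math. Phys. \textbf{367} (2019), 837--871.

\bibitem{KMMW} S. Klevtsov, X. Ma, G. Marinescu and P. Wiegmann, \emph{Quantum Hall effect and Quillen metric}, Comm. Math. Phys. \textbf{349} (2017), 819--855.

\bibitem{KZ1} S. Klevtsov and D. Zvonkine, \emph{Geometric test for topological states of matter}, Phys. Rev. Lett. \textbf{128} (2022), 036602; arXiv:2105.00989.

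\bibitem{KZ2} S. Klevtsov and D. Zvonkine, \emph{The Chern character of the Laughlin vector bundle in the fractional quantum Hall effect}, arXiv:2506.20363.

\bibitem{La} R.~B. Laughlin, \emph{Anomalous quantum Hall effect: an incompressible quantum fluid with fractionally charged excitations}, Phys. Rev. Lett. \textbf{50} (1983), 1395--1398.

\bibitem{LS} T. Lebl\'e and S. Serfaty, \emph{Fluctuations of two dimensional Coulomb gases}, Geom. Funct. Anal. \textbf{28} (2018), 443--508.

\bibitem{LRY} E.~H. Lieb, N. Rougerie and J. Yngvason, \emph{Local incompressibility estimates for the Laughlin phase}, Comm. Math. Phys. \textbf{365} (2019), 431--470.

\bibitem{MZ} X. Ma and W. Zhang, \emph{Superconnection and family Bergman kernels}, C. R. Math. Acad. Sci. Paris \textbf{344} (2007), 41--44.

\bibitem{MS} O.~A. McBryan and T. Spencer, \emph{On the decay of correlations in $SO(n)$-symmetric ferromagnets}, Comm. Math. Phys. \textbf{53} (1977), 299--302.

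\bibitem{MR} G. Moore and N. Read, \emph{Nonabelions in the fractional quantum Hall effect}, Nuclear Phys. B \textbf{360} (1991), 362--396.

\bibitem{Re} N. Read, \emph{Non-Abelian adiabatic statistics and Hall viscosity in quantum Hall states and $p_x+ip_y$ paired superfluids}, Phys. Rev. B \textbf{79} (2009), 045308.

\bibitem{RR} N. Read and E. Rezayi, \emph{Beyond paired quantum Hall states: parafermions and incompressible states in the first excited Landau level}, Phys. Rev. B \textbf{59} (1999), 8084--8092.

\bibitem{RWN} J. Ross and D. Witt Nystr\"om, \emph{The Hele-Shaw flow and moduli of holomorphic discs}, Compos. Math. \textbf{151} (2015), 2301--2328.

\bibitem{Se} S. Semmes, \emph{Complex Monge--Amp\`ere and symplectic manifolds}, Amer. J. Math. \textbf{114} (1992), 495--550.

\bibitem{WW} X.-G. Wen and Z. Wang, \emph{Classification of symmetric polynomials of infinite variables: construction of Abelian and non-Abelian quantum Hall states}, Phys. Rev. B \textbf{77} (2008), 235108.

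\end{thebibliography}
\end{document}
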